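# A short proof that enlargeable spin foliations have nonzero Rosenberg index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Yi proved that the leafwise Dirac operator of an enlargeable spin foliation has nonzero index in the K-theory of the full C\*-algebra of the monodromy groupoid. We give a short proof. If the index vanishes, one path of projections witnesses this. We lift the path to a covering and compress it by a slowly varying Bott projection. This forces a twisted index to vanish, contrary to Connes' index formula. The proof does not need the transverse Lipschitz bound assumed by Su and Yi.

## 1. Introduction

Let $(M,F)$ be a closed foliated manifold of dimension $n\ge1$, with a metric on $F$. Let $G$ be its monodromy groupoid, which need not be Hausdorff, and let $C^*G$ be the full C\*-algebra.

If $F$ is spin of even rank, the leafwise Dirac operator has an index $\alpha(M,F)\in K_0(C^*G)$. In odd rank, $\alpha(M,F)\in K_1(C^*G)$ is defined, as in [SY1], by
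$$\alpha(M,F)\otimes e=\alpha(M\times S^1,F\oplus TS^1),\tag{1}$$
where $e$ generates $K_1(C^*\mathbb Z)$.

Call $(M,F)$ *enlargeable* if for every $\varepsilon>0$ there are an oriented covering $\widehat M\to M$ and a smooth map $f:\widehat M\to S^n$ such that

- $f$ is constant outside a compact set and has nonzero degree;
- $|df(X)|\le\varepsilon|X|$ for all $X$ tangent to the lifted foliation.

Call it *compactly enlargeable* if the coverings can be chosen finite.

**Theorem.** *If $F$ is spin and $(M,F)$ is enlargeable, then $\alpha(M,F)$ has infinite order. In particular, it is nonzero.*

The compactly enlargeable case contains the main theorem of [SY1] and is proved in Sections 3–5. Section 6 is needed only for infinite coverings.

### Previous results

Enlargeability is due to Gromov and Lawson [GL]. For $F=TM$, the nonvanishing of $\alpha$ is due to Hanke and Schick [HS1, HS2]. Benameur and Heitsch [BH] and Zhang [Z] showed that enlargeability obstructs leafwise positive scalar curvature.

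Su and Yi proved $\alpha(M,F)\ne0$ for finite coverings in [SY1] and for arbitrary coverings in [SY2]. (We refer to the arXiv versions.) They assume in addition that $|df|\le C$ in all directions, with $C$ independent of $\varepsilon$.

Their proof, the only earlier one I know, follows Hanke and Schick. It assembles infinitely many almost flat bundles into a leafwise flat bundle of Hilbert modules over $\prod M_{d_i}(\mathbb C)/\bigoplus M_{d_i}(\mathbb C)$, and constructs a Kasparov bimodule from that bundle. It develops a pseudodifferential calculus with C\*-algebra coefficients and an exactness theorem for groupoid algebras with coefficients. It ends by applying Connes' index formula.

### What is new

We keep that last step and replace everything before it by a lifting lemma and two norm estimates (Sections 3 and 4). Only one covering and one map to a sphere are used. The transverse bound $C$, which served to assemble the bundles, is no longer needed. No result of [SY1, SY2, HS1, HS2] is used.

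The ideas come from the following sources. Pairing an index with approximately flat data goes back to Connes, Gromov and Moscovici [CGM]. Pairings of finite propagation operators with Lipschitz projections appear, for Roe algebras, in [WXY, GY]. We need none of the results of these papers.

## 2. Standard background

### Groupoid algebras

Let $\mathcal G$ be a monodromy or holonomy groupoid, with range and source maps $r,s$. Their fibres cover leaves and carry the lifted metrics and measures. As usual, $C_c^\infty(\mathcal G)$ is the convolution algebra spanned by the smooth compactly supported functions on Hausdorff charts, extended by zero. For scalar or matrix valued $a$, put
$$\|a\|_I=\sup_x\max\Big(\int_{s^{-1}(x)}\|a\|,\ \int_{r^{-1}(x)}\|a\|\Big).$$

The full C\*-norm is the supremum over all \*-representations bounded by $\|\cdot\|_I$. The reduced norm comes from the regular representations on the spaces $L^2(s^{-1}(x))$. By Schur's test it is at most $\|\cdot\|_I$, also for matrices. A bounded continuous function $h$ on the unit space acts as a multiplier, by $ha=(h\circ r)a$ and $ah=(h\circ s)a$.

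### The index

Suppose the foliated manifold is closed, and let $C$ be either completion of $C_c^\infty(\mathcal G)$. Let $D$ be a leafwise Dirac operator on a bundle $V=V^+\oplus V^-$ with grading $\gamma$.

Embed $V^+$ and $V^-$ isometrically in two copies of a trivial bundle $\mathbb C^l$. Let $v_\pm$ be the projections of $\mathbb C^{2l}$ onto $V^\pm$, and let $v=v_++v_-$. The sections $C_c^\infty(\mathcal G,r^*V)$ complete to the Hilbert module $\mathcal E=vC^{2l}$, and $D$ acts on them along the source fibres. Its closure is self-adjoint and regular, with compact resolvent [V]. By definition, $\operatorname{ind}D\in K_0(C)$ is the class of $(\mathcal E,D(1+D^2)^{-1/2})$.

We use the graph projection formula for this class (compare [MN]). Since $(D+\gamma)^2=1+D^2$, the operator
$$R_D=(D+\gamma)^{-1}$$
is compact and self-adjoint, with $\|R_D\|\le1$. Extended by zero, it lies in $M_{2l}(C)$. Let $q=\operatorname{diag}(0_l,1_l)$. Then $q+R_D$ is a projection over the unitization $C^+$, and
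$$\operatorname{ind}D=[q+R_D]-[q].\tag{2}$$

Indeed, $U=(D+\gamma)(1+D^2)^{-1/2}$ is a self-adjoint unitary equal to $D(1+D^2)^{-1/2}$ modulo compact operators. So the index is the difference class $[Uv_+U]-[v_-]$. Multiplying out gives $Uv_+U=v_-+R_D$, and adding $q-v_-$ to both projections gives (2). This derivation applies, over any C\*-algebra $C$, to any odd self-adjoint regular operator with compact resolvent on $vC^{2l}$.

### Connes' index formula

The following is the transverse fundamental class theorem [C, Theorem 8.1], applied to leafwise Dirac operators. See also the survey [K].

**Index formula.** *Let $(N,F_N)$ be an oriented foliated manifold of even dimension, with $F_N$ spin of even rank and holonomy groupoid $H$. Let $[D_N]\in KK(C_0(N),C_r^*H)$ be the class of the leafwise Dirac operator [CS]. There is an additive map $\varphi:K_0(C_r^*H)\to\mathbb C$ such that*
$$\varphi(x\otimes[D_N])=\int_N\widehat A(F_N)\operatorname{ch}(x)\qquad\text{for all }x\in K_c^0(N).\tag{3}$$

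For closed $N$, which is all we need before Section 6, $[E]\otimes[D_N]$ is the index of the twisted operator $D_E$. Then (3) is the same formula that Su and Yi quote, and for $F_N=TN$ it is the Atiyah–Singer theorem. It involves no enlargeability. The work lies in showing that $\alpha(M,F)$ controls twisted indices on coverings, and we now do this.

## 3. Lifting to a covering

Assume that $F$ is spin of even rank, and put $A=C^*G$. Let $D$ be the leafwise Dirac operator on a finite sum $S$ of copies of the spinor bundle, embedded in $\mathbb C^{2l}$ as above.

A *lift* of $M$ is a foliated manifold $(N,F_N)$ of one of two kinds:

- a covering $\widehat M$ with the lifted foliation;
- a product $\widehat M\times S^1$ with leaves $\widehat L\times\{z\}$, where $\widehat L$ is a leaf of $\widehat M$.

The circle serves only to adjust the parity of the dimension, as in [BH]. Pull back the leafwise metric, $S$ and $D$ along the projection $\pi:N\to M$, and call the resulting operator $D_N$. Let $H$ be the holonomy groupoid of $N$, and put $B=C_r^*H$.

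For smooth $p:N\to M_m(\mathbb C)$, set
$$L(p)=\sup\{\|dp(X)\|:X\in F_N,\ |X|\le1\}.$$
We let $p$ act on the second factor of $\mathbb C^{2l}\otimes\mathbb C^m$, and we omit $\otimes1_m$ from operators acting on the first. Thus $p$ commutes with $q$, $v$ and $\gamma$. In an orthonormal frame $(X_i)$ of $F_N$ we have $[D_N,p]=\sum_i c(X_i)\otimes dp(X_i)$, where $c$ is Clifford multiplication. Hence
$$\|[D_N,p]\|\le nL(p).\tag{4}$$

**Lemma.** *For each compact lift $N$ there is a \*-homomorphism $\rho:A\to B$ with the following properties.*

*(a) $\rho(R_D)=R_{D_N}$.*

*(b) For every $a\in M_{2l}(C_c^\infty(G))$ there is a constant $C_a$, independent of $N$, $m$ and $p$, such that $\|[p,\rho(a)]\|\le C_aL(p)$.*

*Proof.* Let $G_N$ be the monodromy groupoid of $N$. There are groupoid homomorphisms
$$G\xleftarrow{\ \pi\ }G_N\xrightarrow{\ \operatorname{hol}\ }H.$$
Path lifting identifies $G_N$ with $\{(g,y)\in G\times N:s(g)=\pi(y)\}$. So $\pi$ is a fibre bundle with compact fibre, and is an isometry on each source and range fibre. The map $\operatorname{hol}$ is a local diffeomorphism, is the identity on units, and is a Riemannian covering on each source and range fibre.

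It follows that pullback $\pi^*$ and summation over fibres $\operatorname{hol}_*$ preserve $C_c^\infty$, convolution and adjoints, and do not increase $\|\cdot\|_I$. Therefore
$$\rho(a)=\operatorname{hol}_*\pi^*a,\qquad \rho(a)(\eta)=\sum_{\operatorname{hol}(g)=\eta}a(\pi g),\tag{5}$$
extends to a \*-homomorphism $A\to B$, by the definition of the full norm.

Moreover, $\rho(A)B$ is dense in $B$. To see this, let $u_j\in C_c^\infty(G)$ be radial mollifiers of radius $1/j$, defined near the units by the leafwise exponential map. Then $\rho(u_j)$ are the same mollifiers on $H$. So $\rho(u_j)b\to b$ in $\|\cdot\|_I$ for each $b\in C_c^\infty(H)$.

(a) Both groupoid maps are local isometries on source fibres. Hence, for $\xi\in C_c^\infty(G,r^*S)$ and $\zeta=(D+\gamma)\xi$, we have $\rho(\zeta)=(D_N+\gamma)\rho(\xi)$. This gives
$$\rho(R_D)\rho(\zeta)=\rho(\xi)=R_{D_N}\rho(\zeta).$$
Such $\zeta$ are dense in $vA^{2l}$, and both operators annihilate $\rho((1-v)A^{2l})$. So they agree on $\rho(A)^{2l}$. Since $\rho(A)B$ is dense in $B$, they are equal.

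(b) The minimal length of a representing path is locally bounded on $G$. By compactness there is $\ell_a$ such that every $g$ with $a(g)\ne0$ is represented by a leafwise path of length at most $\ell_a$. Lifted paths have the same length. The commutator $[p,\rho(a)]$ is the image under $\operatorname{hol}_*$ of
$$g\longmapsto a(\pi g)\otimes\big(p(r(g))-p(s(g))\big).$$
This kernel has $I$-norm at most $\ell_a\|a\|_I\,L(p)$. ∎

## 4. Compressing a null-homotopy

**Proposition.** *Suppose that $k\,\alpha(M,F)=0$ for some integer $k\ge1$. Then there is $\delta>0$ with the following property. For every compact lift $N$ and every smooth projection $p:N\to M_m(\mathbb C)$ with $L(p)\le\delta$, the leafwise spin Dirac operator of $N$ twisted by $E=\operatorname{im}p$ has index annihilated by $k$ in $K_0(B)$.*

*Proof.* Take $S$ to be $k$ copies of the spinor bundle, so that $\operatorname{ind}D=0$. With the connection $p\circ d$ on $E$, the twisted operator is $D_E=pD_Np$. We must show that $\operatorname{ind}D_E=0$.

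**Step 1: choose a path, then $\delta$.** By (2), $[q+R_D]=[q]$. Increasing $l$ adds blocks $0$ and $1$ to both projections. So for large $l$ there is a norm-continuous path of projections
$$e_t=q+a_t,\qquad a_t\in M_{2l}(A),\qquad a_0=0,\quad a_1=R_D.$$
(To keep the scalar part equal to $q$, choose a path of unitaries $w_t\in M_{2l}(A^+)$ with $w_0=1$ and $w_1qw_1^*=q+R_D$. If $z_t$ is the scalar part of $w_t$, then $z_1$ commutes with $q$, and $e_t=w_tz_t^*qz_tw_t^*$ works.)

The set $\{a_t\}$ is compact. Choose finitely many $b_j\in M_{2l}(C_c^\infty(G))$ such that every $a_t$ is within $1/8$ of some $b_j$. Choose $\delta>0$ with $n\delta<1/2$ and $C_{b_j}\delta<1/4$ for all $j$. These choices involve only $M$.

Now let $N$ and $p$ be as in the statement. By part (b) of the Lemma,
$$\|[p,\rho(a_t)]\|<2\cdot\tfrac18+\tfrac14=\tfrac12\qquad\text{for all }t.\tag{6}$$

**Step 2: compress the path.** Consider the self-adjoint matrices over $B^+$ given by
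$$x_t=q+p\rho(a_t)p=(1-p)q+p\rho(e_t)p.$$
Since $\rho(e_t)$ is a projection and $p$ commutes with $q$,
$$x_t-x_t^2=y_t^*y_t,\qquad\text{where } y_t=(1-p)\rho(e_t)p=(1-p)[\rho(a_t),p].$$
By (6), $\|x_t-x_t^2\|<1/4$. So $1/2$ is not in the spectrum of any $x_t$. The path starts at $x_0=q$, and by part (a) of the Lemma it ends at $x_1=q+pR_{D_N}p$.

**Step 3: compare the endpoint with the twisted operator.** On smooth compactly supported sections,
$$(D_E+\gamma)p-p(D_N+\gamma)=p[D_N,p].$$
These sections form a core for $D_N$. Multiplying by $R_{D_E}$ on the left and by $R_{D_N}p$ on the right gives
$$pR_{D_N}p-R_{D_E}=R_{D_E}[D_N,p]R_{D_N}p.$$
By (4), the right side has norm at most $n\delta<1/2$. So the straight segment from $x_1$ to the projection $q+R_{D_E}$ stays at distance less than $1/2$ from that projection. No point of the segment has $1/2$ in its spectrum.

We have joined $q$ to $q+R_{D_E}$ by a path of self-adjoint elements whose spectra avoid $1/2$. Their spectral projections for $(1/2,\infty)$ form a continuous path of projections with the same endpoints. By (2), $\operatorname{ind}D_E=0$. ∎

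## 5. Proof of the theorem for finite coverings

**Parity.** The following reductions work for both finite and infinite coverings. Fix a smooth degree one map $\sigma:S^n\times S^1\to S^{n+1}$ that is constant on $\{*\}\times S^1$. When $\widehat M$ is noncompact, rotate $f$ so that its value at infinity is $*$.

Suppose that $F$ has odd rank. Let $g$ be a degree one, $\varepsilon$-Lipschitz map from a long finite covering of $S^1$ to $S^1$. The maps $\sigma\circ(f\times g)$ show that $(M\times S^1,F\oplus TS^1)$ is enlargeable, and compactly so if $(M,F)$ is. By (1), it suffices to prove the theorem for this product. So we may assume that $F$ has even rank.

If $n$ is even, put $N=\widehat M$. If $n$ is odd, put $N=\widehat M\times S^1$, a lift of the second kind, and replace $f$ by $\sigma\circ(f\times\mathrm{id})$. In both cases we get oriented lifts $N$ of a fixed even dimension $n'$. They carry maps $f:N\to S^{n'}$ of nonzero degree, constant outside a compact set, with arbitrarily small leafwise derivative.

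**The contradiction.** Suppose that $k\,\alpha(M,F)=0$ with $k\ge1$, and take $\delta$ from the Proposition. Fix a smooth Bott projection $\beta:S^{n'}\to M_m(\mathbb C)$, with $\int_{S^{n'}}\operatorname{ch}(\beta)=\pm1$. Choose $N$ and $f$ so that $p=\beta\circ f$ has $L(p)\le\delta$. Let $p_0$ be the constant projection $\beta(*)$, and put
$$x=[p]-[p_0]\in K_c^0(N).$$
The class $\operatorname{ch}(x)$ is pulled back from the top cohomology of the sphere. So (3) gives
$$\varphi(x\otimes[D_N])=\pm\deg f\ne0.\tag{7}$$

If $(M,F)$ is compactly enlargeable, we can take $N$ compact. The Proposition, applied to $p$ and to $p_0$, then gives $k\,(x\otimes[D_N])=0$. This contradicts (7). ∎

## 6. Infinite coverings

It remains to prove $k\,(x\otimes[D_N])=0$ when the lift $N$ in Section 5 is noncompact. We run the same proof in a slightly larger algebra. This is a usual device in relative index theory; compare [HS2].

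**The algebra.** For $a\in C_c^\infty(G)$, formula (5) still defines a kernel of $I$-norm at most $\|a\|_I$. Its product with any $h\in C_c^\infty(N)$, on either side, lies in $C_c^\infty(H)$. So it defines a \*-homomorphism $\rho$ from $A$ to the multiplier algebra $\mathcal M(B)$, with $C_0(N)\rho(A)\subset B$. The proofs that $\rho(A)B$ is dense in $B$ and that (b) holds are unchanged. Put
$$B'=\{(b+\rho(a),a):b\in B,\ a\in A\}\subset\mathcal M(B)\oplus A,\qquad \rho'(a)=(\rho(a),a).$$
Then $\rho'(A)B'$ is dense in $B'$. The extension
$$0\to B\xrightarrow{\ \iota\ }B'\to A\to0$$
is split by $\rho'$, so $\iota_*$ is injective on K-theory.

A continuous function $h$ on the one-point compactification $N^+$ acts on $B'$ as the multiplier $(h,h(\infty))$. We have $[p,\rho'(a)]=([p,\rho(a)],0)$, so (b) holds for $\rho'$ with the same constants.

**The operator.** On $\mathcal E'=v(B')^{2l}$, consider $D'=(D_N,D)$, defined on the pairs
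$$(\eta+\rho(\xi),\xi),\qquad \eta\in C_c^\infty(H,r^*\pi^*S),\quad \xi\in C_c^\infty(G,r^*S).$$
It is symmetric, by integration by parts on source fibres. The range of $D'\pm i$ contains $\rho'(\zeta)$ and $(\rho(\zeta)b,0)$ for all $\zeta\in(D\pm i)C_c^\infty(G,r^*S)$ and $b\in C_c^\infty(H)$. These span a dense subspace, so the closure of $D'$ is self-adjoint and regular. The proof of (a) gives $R_{D'}=\rho'(R_D)$. In particular, $D'$ has compact resolvent.

Functions $h\in\mathbb C+C_c^\infty(N)$ preserve the displayed domain, and $[D',h]=([D_N,h],0)$. Hence (4) holds for $D'$, and $D'$ defines a class $[D']\in KK(C(N^+),B')$. The operator $pD'p\oplus(1-p)D'(1-p)$ is a bounded self-adjoint perturbation of $D'$. So $pD'p$ is self-adjoint and regular with compact resolvent, and as usual its index is $[p]\otimes[D']$.

The proof of the Proposition used only (2), (4), (a) and (b). It therefore applies to $(B',\rho',D')$ with the same $\delta$. For $S$ a single copy of the spinor bundle, its conclusion reads
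$$k\,([p]\otimes[D'])=k\,([p_0]\otimes[D'])=0.\tag{8}$$

**Return to $B$.** The algebra $C_0(N)$ maps $\mathcal E'$ into the submodule $\mathcal E_N=vB^{2l}$, on which $D'$ restricts to $D_N$. So the restriction of $[D']$ to $C_0(N)$ is $\iota_*[D_N]$. A homotopy between the two cycles is given by the module $\{\theta\in C([0,1],\mathcal E'):\theta(0)\in\mathcal E_N\}$, with $D'$ acting pointwise. It follows that
$$\iota_*(x\otimes[D_N])=([p]-[p_0])\otimes[D'].$$
By (8) and the injectivity of $\iota_*$, we get $k\,(x\otimes[D_N])=0$. This contradicts (7) and completes the proof of the theorem. ∎
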